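\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremBS}{Theorem of Buslaev--Suetin}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mcap}{\operatorname{cap}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\oCC}{\overline{\mathbb C}}
\newcommand{\oOm}{\overline{\Omega}}
\newcommand{\myA}{\mathcal A}
\newcommand{\myk}{\mathfrak K}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof that a compactum of minimal weighted capacity need not exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a line segment and $\mu$ a unit measure on $E$. Under a regularity
assumption on $\mu$, Buslaev and Suetin found a function, holomorphic on $E$
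and with four branch points of second order, none of whose admissible compacta
minimizes the capacity in the external field $V^{-\mu}$. Their proof rests on
the Gonchar--Rakhmanov theory of multipoint Pad\'e approximants. We give a
direct proof, whose main tools are Green's formula and the positivity of
logarithmic energy. It applies to every $\mu$, and the function is explicit.

Bibliography: 13~items.
\end{abstract}

\noindent\emph{Keywords:} weighted capacity, admissible compactum, Green
potential, balayage, Dirichlet integral.

\section{Notations}\label{s1}

$M(K)$ is the set of Borel probability measures supported on a compactum
$K\subset\oCC$. The logarithmic potential and the energy of a signed measure
$\sigma$ are
$$
V^\sigma(z)=\int\log\frac1{|z-x|}\,d\sigma(x),\qquad
I(\sigma)=\int V^\sigma d\sigma .
$$

$E$ is a continuum in $\oCC$, and $\mu\in M(E)$ is a measure with
\begin{equation}\label{mom}
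\int\log^+|x|\,d\mu(x)<\infty .
\end{equation}
For bounded $E$ this condition is automatic. For a compactum
$K\subset\oCC\setminus E$ and $\nu\in M(K)$ put
\begin{gather}
I_\mu(\nu)=\iint\Bigl(\log\frac1{|z-\zeta|}-V^\mu(z)-V^\mu(\zeta)\Bigr)
d\nu(z)\,d\nu(\zeta),\label{ker}\\
W(K)=\inf_{\nu\in M(K)}I_\mu(\nu),\qquad \mcap_\mu K=e^{-W(K)}.\notag
\end{gather}
If $\infty\in K$, the kernel in~\eqref{ker} is extended by continuity. The
number $\mcap_\mu K$ is the capacity of $K$ in the external field $V^{-\mu}$.
The spherical normalization of potentials used in~\cite{BS} multiplies all
these capacities by one positive constant, so we may ignore it.

$\myA(E)$ consists of the functions $f$ that are holomorphic on $E$ and can be
continued along all paths avoiding a finite set $A_f$, at least one point of
which is a branch point. A compactum $K\subset\oCC\setminus E$ is
\emph{admissible} for $f$ if $f$ extends holomorphically to the component of
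$\oCC\setminus K$ containing $E$. These compacta form the family $\myk_{E,f}$.

We write $\|\varphi\|^2=\frac1{2\pi}\int_\CC|\nabla\varphi|^2dm$, where $m$ is
area. By a \emph{test function} we mean a real continuous function $\varphi$
on $\CC$ which is constant near $\infty$, is locally Lipschitz outside a
finite set, and has $\|\varphi\|<\infty$.

We need four textbook facts of potential theory.

\smallskip
(A) \emph{Positivity of energy} \cite[Lemma~I.1.8]{ST}. If $\sigma$ is the
difference of two positive measures of equal mass, with finite energies and
compact supports in $\CC$, then $I(\sigma)\ge0$.

It follows that for such $\sigma$ and every test function $\varphi$
\begin{equation}\label{dir}
I(\sigma)+2\int\varphi\,d\sigma+\|\varphi\|^2\ge0 .
\end{equation}
Indeed, after subtracting a constant we may assume that $\varphi$ has compact
support. If $\varphi$ is smooth, then $\varphi=V^\tau$ for the measure
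$d\tau=-\frac1{2\pi}\Delta\varphi\,dm$ of total mass zero, and the left side
of~\eqref{dir} equals $I(\sigma+\tau)$. In general $\varphi\in W^{1,2}(\CC)$,
and its mollifications converge to it uniformly and in the norm $\|\cdot\|$.

\smallskip
(B) \emph{Balayage} \cite[Ch.~II]{ST}, \cite[Ch.~II]{GM}. Let
$\Omega\supset E\cup\{\infty\}$ be a \emph{smooth domain}, that is, a domain
bounded by finitely many disjoint $C^\infty$ Jordan curves. Let $g_\Omega$ be
its Green function, extended by zero outside $\Omega$. The Green potential
$G(z)=\int g_\Omega(z,x)\,d\mu(x)$ is positive and lower semicontinuous in
$\Omega$, harmonic in $\Omega\setminus E$, smooth up to $\partial\Omega$, and
zero on $\partial\Omega$. It increases with $\Omega$. The balayage
$\lambda\in M(\partial\Omega)$ of $\mu$ has finite energy, and
\begin{equation}\label{bal}
G=V^\mu-V^\lambda+\const\ \text{ in }\CC,\qquad
d\lambda=\frac1{2\pi}\frac{\partial G}{\partial n}\,|dz|,
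\end{equation}
where the normal $n$ points into $\Omega$. Moreover,
$\int v\,d\lambda\le\int v\,d\mu$ whenever $v$ is continuous on $\oOm$ and
superharmonic in $\Omega$.

\smallskip
(C) \emph{Principle of descent} \cite[Theorem~I.6.8]{ST}. For a compactum
$K\subset\CC$, the energy $I$ is lower semicontinuous on $M(K)$ with respect
to weak convergence.

\smallskip
(D) \emph{Liouville's theorem} \cite[\S\,3.6]{Ra}. If a compactum
$F\subset\CC$ has logarithmic capacity zero, then $\CC\setminus F$ is
connected and all bounded superharmonic functions on it are constant.

\section{Statement of the problem and discussion}\label{s2}

Given $E$, $\mu$ and $f\in\myA(E)$, one asks for a compactum
$F\in\myk_{E,f}$ with
\begin{equation}\label{prob}
\mcap_\mu F=\inf_{K\in\myk_{E,f}}\mcap_\mu K .
\end{equation}
The question comes from rational interpolation of $f$ at nodes distributed
according to $\mu$. By the work of A.~A.~Gonchar and
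E.~A.~Rakhmanov~\cite{GR}, such an $F$ is the natural candidate for the set
that attracts the poles of the interpolants.

H.~Stahl~\cite{St85} proved that a solution exists when $E$ is a single point.
The analogous problem for finite sets $E$ was solved in~\cite{BMS}
and~\cite{Bu}. L.~Baratchart, H.~Stahl and M.~Yattselev~\cite{BSY} proved
existence when $E\subset\{|z|\ge1\}$ and $A_f\subset\{|z|<1\}$. In the
opposite direction, V.~I.~Buslaev and S.~P.~Suetin obtained the following
result \cite[Theorem~2]{BS}; see also their note~\cite{BS14}.

\begin{theoremBS}
Let $E=[a,b]\subset\CC$ and $\mu\in M(E)$. Suppose that at some inner point
$z_0$ of $E$ the potential $V^\mu$ is continuous and $\mu(\{z_0\})=0$. Then
problem~\eqref{prob} has no solution for some $f\in\myA(E)$.
\end{theoremBS}

Their function has four branch points of second order outside $E$. Their
proof, the only one known to us, first shows by interior variations that a
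solution must have the $S$-property. It then rescales $E$, passes to a
Hausdorff limit of the supposed solutions, and finds two different limit
distributions for the poles of one sequence of multipoint Pad\'e approximants.
The Gonchar--Rakhmanov theorem is used twice, the second time in a
strengthened form obtained by going through its proof again.

We replace all these steps by one energy estimate, which gives the following
obstruction to solvability.

\begin{theorem}\label{t1}
Let $E\ni\infty$ be a continuum, and let $\mu\in M(E)$ satisfy~\eqref{mom}.
Let $\alpha\ne\beta$ be nonzero complex numbers, and suppose that
$$
f(z)=\sqrt{\frac{z^2+\alpha}{z^2+\beta}},\qquad f(\infty)=1,
$$
is holomorphic on $E$. If
\begin{equation}\label{neg}
\int\log\Bigl|\frac{1+f}{1-f}\Bigr|\,d\mu<0,
\end{equation}
then problem~\eqref{prob} has no solution.
\end{theorem}

An inversion and an elementary inequality then yield the theorem of Buslaev
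and Suetin, with no assumption on the measure.

\begin{theorem}\label{t2}
Let $E=[a,b]\subset\CC$, $a\ne b$, and let $\mu\in M(E)$ be arbitrary. There
is a function $f\in\myA(E)$ with four branch points, all of second order and
outside $E$, for which problem~\eqref{prob} has no solution.

More precisely, if $0\in E\subset\RR$ and $\eps>0$ satisfies
\begin{equation}\label{small}
\int\log\Bigl(1+\frac{4\eps^2}{x^2}\Bigr)d\mu(x)<\log\sqrt3,
\end{equation}
then one can take
\begin{equation}\label{ex}
f(z)=\sqrt{\frac{\eps^2+\omega z^2}{\eps^2+\overline\omega z^2}},\qquad
f(0)=1,\qquad \omega=e^{2\pi i/3}.
\end{equation}
\end{theorem}

For example, let $E=[-1,1]$. The integral in~\eqref{small} equals
$2\log(2\eps+\sqrt{1+4\eps^2})\le4\eps$ for the equilibrium measure, and is
less than $\frac12\int_\RR\log(1+4\eps^2/x^2)\,dx=2\pi\eps$ for the normalized
Lebesgue measure. Thus $\eps=1/12$ serves in both cases.

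The idea behind Theorem~\ref{t1} is that the integrand $h$ in~\eqref{neg}
changes sign together with $f$. If we subtract a small multiple of $h$,
suitably truncated, from the Green potential of a system of cuts for $f$, the
zero set of the difference is a new system of cuts. It still avoids $E$, and
\eqref{neg} makes its capacity smaller.

Several ingredients have earlier sources. Placing four square-root branch
points near a point of $E$, two on each side, is the idea of Buslaev and
Suetin~\cite{BS}. The function $h/2$ is an instance of the odd Green function
of a two-sheeted surface, whose use for constructing cuts goes back to
J.~Nuttall and S.~R.~Singh~\cite{NS}; see~\cite{Ya} for the multipoint
setting. Our deformation is a variant of a device in Stahl's uniqueness
proof~\cite{St85},~\cite{St12}, where a new admissible set is built by
comparing multiples of two Green functions. What we add is the explicit
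choice of the direction of deformation and the resulting test~\eqref{neg}.

\section{Proof of Theorem~\ref{t1}}\label{s3}

Fix $F\in\myk_{E,f}$, and let $D$ be the component of $\oCC\setminus F$
containing $E$. We must show that $\sup_{K\in\myk_{E,f}}W(K)>W(F)$. Since
$\infty\in E$, all admissible compacta lie in $\CC$.

\medskip
$1^\circ$. \emph{The direction of deformation.}
The function $r(z)=(z^2+\alpha)/(z^2+\beta)$ takes the value $1$ only at
$\infty$. Its two zeros and two poles form the set $A_f$. They are simple, so
they lie outside $D$. Put
$$
h=\log\Bigl|\frac{1+\sqrt r}{1-\sqrt r}\Bigr| .
$$
The two values of $h$ differ only in sign, and $\sign h=\sign\Re\sqrt r$.
Each local branch of $h$ in $\CC\setminus A_f$ is harmonic. Hence $|h|$ is
single-valued and locally Lipschitz in $\CC\setminus A_f$. It tends to
$+\infty$ at $\infty$ and extends continuously by zero to $A_f$. Near
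$\zeta\in A_f$ the function $h$ is harmonic in the variable $\sqrt{z-\zeta}$,
so $|\nabla h|^2=O(|z-\zeta|^{-1})$, which is integrable.

In $D$ we take the branch of $h$ given by $\sqrt r=f$. It is bounded on
bounded sets and tends to $+\infty$ at $\infty$, because $f(\infty)=1$. Choose
$N>0$ such that $h\ge-N$ in $D$, and set
$$
v=\min(h,N)\ \text{ in }D,\qquad \rho=\min(|h|,N)\ \text{ in }\oCC .
$$
Then $\rho$ is a test function, $v$ is continuous and superharmonic in $D$,
$v=N$ near $\infty$, and $|v|=\rho$ in $D$. By~\eqref{neg},
$$
c:=-\int v\,d\mu>0 .
$$
In particular, $v$ is not constant. By (D), $F$ has positive logarithmic
capacity, so $W(F)$ is finite.

\medskip
$2^\circ$. \emph{A new admissible compactum.}
Let $\Omega$ be a smooth domain with $E\subset\Omega$ and $\oOm\subset D$, and
let $G$ and $\lambda$ be as in (B). Take $t$ with
\begin{equation}\label{t}
0<tN<\min_EG,
\end{equation}
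and put
$$
K=\{z\in\oOm:\ G(z)=tv(z)\}\cup\{z\notin\Omega:\ \rho(z)=0\}.
$$
The set $U=\{G>tN\}$ is an open neighborhood of $E$ on which $G>tv$, and $G$
is continuous outside $E$. Hence $K$ is compact and disjoint from $E$. It
contains $A_f$.

Define a square root $\widetilde f$ of $r$ on $\oCC\setminus K$ by two rules.
On $\oOm\setminus K$ let $\widetilde f=f\sign(G-tv)$. Outside $\Omega\cup K$,
where $\Re\sqrt r\ne0$, let $\widetilde f$ be the root with negative real
part. Each rule defines a continuous function on a relatively closed subset of
$\oCC\setminus K$. The rules agree on $\partial\Omega\setminus K$, since there
$G=0$ and $\sign v=\sign\Re f$. Thus $\widetilde f$ is continuous, and
therefore holomorphic, on $\oCC\setminus K$. As $\widetilde f=f$ on $U$, we
have $K\in\myk_{E,f}$.

\medskip
$3^\circ$. \emph{The energy estimate.}
We claim that
\begin{equation}\label{gain}
W(K)\ge I_\mu(\lambda)+2ct-t^2\|\rho\|^2 .
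\end{equation}
The function $p=\max(tv-G,0)$ is Lipschitz on $\oOm$ and vanishes on $U$. Put
$$
\varphi=2p-tv\ \text{ on }\oOm,\qquad \varphi=t\rho\ \text{ outside }\Omega .
$$
Both expressions equal $t|v|$ on $\partial\Omega$, so $\varphi$ is a test
function. By the definition of $K$, we have $\varphi=-G$ on $K$.

On $\{p>0\}$ we have $\nabla p-t\nabla v=-\nabla G$, while $\nabla p=0$ almost
everywhere on $\{p=0\}$. Hence, almost everywhere in $\Omega$,
$$
|\nabla\varphi|^2=t^2|\nabla v|^2+4\nabla p\cdot(\nabla p-t\nabla v)
=t^2|\nabla\rho|^2-4\nabla p\cdot\nabla G,
$$
where the last product is read as zero on $U$. Since $G$ is harmonic in
$\Omega\setminus E$ and $p=0$ near $E$, Green's formula and~\eqref{bal} give
$\frac1{2\pi}\int_\Omega\nabla p\cdot\nabla G\,dm=-\int p\,d\lambda$.
Therefore
\begin{equation}\label{norm}
\|\varphi\|^2=t^2\|\rho\|^2+4\int p\,d\lambda .
\end{equation}
For every $\nu\in M(K)$ of finite energy we now obtain
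\begin{align*}
I_\mu(\nu)-I_\mu(\lambda)
&=I(\nu-\lambda)-2\int G\,d(\nu-\lambda)
&&\text{by~\eqref{bal}}\\
&=I(\nu-\lambda)+2\int\varphi\,d\nu
&&\text{as }G|_{\partial\Omega}=0,\ G|_K=-\varphi|_K\\
&\ge2\int\varphi\,d\lambda-\|\varphi\|^2
&&\text{by~\eqref{dir}}\\
&=-2t\int v\,d\lambda-t^2\|\rho\|^2
&&\text{by~\eqref{norm}.}
\end{align*}
Since $v$ is superharmonic, $\int v\,d\lambda\le\int v\,d\mu=-c$ by (B). This
proves~\eqref{gain}.

\medskip
$4^\circ$. \emph{Passage to $F$.}
Take a $C^\infty$ function $\chi\ge0$ on the sphere with zero set $F$. By
Sard's theorem it has regular values $\delta_j\downarrow0$ with
$0<\delta_j<\min_E\chi$. Let $\Omega_j$ be the component of
$\{\chi>\delta_j\}$ containing $E$. These smooth domains increase with $j$,
and $\oOm_j\subset D$. Let $G_j$ and $\lambda_j$ be the corresponding Green
potentials and balayages of $\mu$.

Fix $t>0$ with $tN<\min_EG_1$ and $t\|\rho\|^2\le c$. Since $G_j\ge G_1$,
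condition~\eqref{t} holds for all $j$, and~\eqref{gain} gives
$$
\sup_{K\in\myk_{E,f}}W(K)\ge I_\mu(\lambda_j)+ct,\qquad j=1,2,\dots
$$
The measures $\lambda_j$ are supported on the compacta
$\{\chi\le\delta_j\}\subset\CC\setminus E$, which decrease to $F$ and on which
$V^\mu$ is continuous. A subsequence therefore converges weakly to some
$\lambda_\infty\in M(F)$, and (C) yields
$$
\sup_{K\in\myk_{E,f}}W(K)\ge I_\mu(\lambda_\infty)+ct\ge W(F)+ct>W(F).
$$
Thus no $F\in\myk_{E,f}$ solves~\eqref{prob}. \qed

\section{Proof of Theorem~\ref{t2}}\label{s4}

By Fubini's theorem, $V^\mu$ is integrable over $E$ with respect to length, so
it is finite at some point of $E$. After a Euclidean motion, $E\subset\RR$ and
this point is $0$. By dominated convergence, the integral in~\eqref{small}
tends to zero with $\eps$. So it suffices to prove the second assertion of the
theorem. Note that~\eqref{small} itself implies $V^\mu(0)<\infty$.

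The function~\eqref{ex} has the four branch points $\pm\eps e^{\pm\pi i/6}$,
all of second order. It is holomorphic in the strip $|\Im z|<\eps/2$, and so
belongs to $\myA(E)$. For real $x\ne0$ we have $f(x)=q/|q|$, where
$q=s+\omega$ and $s=\eps^2/x^2$. Hence
$$
\Bigl|\frac{1+f(x)}{1-f(x)}\Bigr|=\frac{|q|+\Re q}{\Im q}
\le\frac{(s+1)+(s-\frac12)}{\sqrt3/2}=\frac{1+4s}{\sqrt3},
$$
and~\eqref{small} implies~\eqref{neg}.

It remains to move $0$ to $\infty$. Denote images under $z\mapsto1/z$ by an
asterisk. The measure $\mu^*$ satisfies~\eqref{mom} because
$V^\mu(0)<\infty$. Thus $E^*$, $\mu^*$ and $f^*(z)=f(1/z)$ satisfy the
hypotheses of Theorem~\ref{t1}, with $\alpha=\omega/\eps^2$ and
$\beta=\overline\omega/\eps^2$. The map $K\mapsto K^*$ is a bijection of
$\myk_{E,f}$ onto $\myk_{E^*,f^*}$. Since
$$
\Bigl|\frac1z-\frac1\zeta\Bigr|=\frac{|z-\zeta|}{|z|\,|\zeta|},\qquad
V^{\mu^*}(1/z)=V^\mu(z)+\log|z|-V^\mu(0),
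$$
the inversion adds the constant $2V^\mu(0)$ to the kernel in~\eqref{ker}.
Consequently $\mcap_{\mu^*}K^*=e^{-2V^\mu(0)}\mcap_\mu K$ for all
$K\in\myk_{E,f}$. A solution of~\eqref{prob} for $E,\mu,f$ would thus give one
for $E^*,\mu^*,f^*$, which Theorem~\ref{t1} excludes. \qed

\end{document}
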